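# Bound chains in multilayers of cold polar molecules: energies for any length, tilt and strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two polar molecules in neighbouring planes of an optical lattice bind for every dipole strength and polarization angle. We give a quantitative extension of this result to a chain of $N$ molecules in $N$ planes, with all pair interactions retained. We prove that the binding energy per molecule lies between two absolute multiples of the dimer binding energy, for every length, angle and strength. The singular weak-coupling law of the dimer therefore holds for all chains, including the infinite one. At any angle, the gap to the lowest breakup threshold is at least a strength-dependent constant times $N^{-4}$. Perpendicular polarization always gives the largest binding energy. For that polarization the gap increases with $N$ and stays within a constant factor of the dimer energy.

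## 1. Introduction

Polar molecules can be prepared in their internal ground state [1] and loaded into stacks of two-dimensional traps [2]. The dipolar force reaches across the layers, so molecules in different planes can join into chains. Such chains have been proposed as the constituents of a quantum fluid [3]. Their energies determine the temperatures at which they survive.

The shortest chain is well understood. Volosniev, Zinner, Fedorov, Jensen and Wunsch [4] showed that the bilayer dimer is bound at every strength $U\ne0$ and angle $\theta$, in line with Simon's theorem on potentials of zero net volume [5]. They also expanded its energy at weak coupling. Related expansions are given in [6–9]. The computations in [4, 9] find the strongest binding for perpendicular dipoles when $U>0$.

Less is known for longer chains. It was observed in [10] that the argument of Coutinho, Malta and Perez [11] can be adapted to show that the three-body chain is always bound, and an extension to more layers was indicated. Energies have been obtained from Gaussian and harmonic approximations [3, 10], from sums of pair energies [12], and numerically for a few molecules [10, 13]. Zero-range limits of planar systems have been justified at fixed particle number [14]. We know of no earlier estimate that controls the chain energy up to a constant factor for all $N$ and $U$, nor of a quantitative bound on the dissociation energy for general $N$.

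The difficulty is the exponential sensitivity of weak binding. The usual lower bound on an $N$-body energy divides each particle's kinetic energy among its bonds. In a chain this at least doubles the effective $U$, and so replaces the tiny dimer energy by roughly its fourth root. Nor is it evident that the true energy is only of order $N$ dimer energies. For planar bosons with zero-range forces the ratio grows exponentially with $N$ [15].

Section 2 states the results. Section 3 bounds the dissociation energy with trial functions, and section 4 treats perpendicular polarization. Section 5 concludes. The lower bound on the energy is derived in Appendix A, and its coefficients are evaluated in Appendix B.

## 2. Analytic results

The molecules have mass $M$ and dipole moment $D$, tilted by an angle $\theta$ from the planes. The layers have zero width and spacing $d$. We use $d$ and $\hbar^2/(Md^2)$ as units and put $U=MD^2/(\hbar^2d)$. As in [4], both signs of $U$ are allowed. With one molecule in each layer of a finite set $S\subset\mathbb Z$, the Hamiltonian is

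$$H_S=T+\sum_{i<j}V_{j-i}(\mathbf r_j-\mathbf r_i),\qquad T=-\tfrac12\sum_j\nabla_j^2,\tag{1}$$

$$V_l(\mathbf r)=U\,\frac{r^2+l^2-3(x\cos\theta+l\sin\theta)^2}{(r^2+l^2)^{5/2}} .$$

We have $|V_l|\le2|U|/l^3$ and $V_l(\mathbf r;U)=l^{-2}V_1(\mathbf r/l;U/l)$. With $\chi$ the polar angle of $\mathbf q$, the Fourier transform is

$$\hat V_l(\mathbf q)=-2\pi U\,q\,e^{-lq}\,(\sin\theta-i\cos\theta\cos\chi)^2 .\tag{2}$$

In particular, $\int V_l=0$.

Let $E(S)$ be the bottom of the spectrum of $H_S$, and let $E_N=E(\{1,\dots,N\})$. The dimer binding energy is $B=-E_2$. A pair $l$ layers apart has binding energy $B_l=B(U/l)/l^2$.

By the HVZ theorem [16], once the centre of mass is removed the continuum starts at the smallest value of $E(S)+E(S')$ over all divisions into two non-empty clusters. The clusters may be interleaved. The dissociation energy is thus

$$\Delta_N=\min_{S,S'}\,[E(S)+E(S')]-E_N\ \ge 0 .$$

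Throughout, $c$, $C$ and $U_0$ are positive constants independent of $N$, $U$ and $\theta$. The constants $c_U$ and $C_U$ may depend on $U$ only. The following statements hold for all $N\ge2$ and $U\neq0$.

**I. Binding energy.** *For every angle and strength,*

$$\lfloor N/2\rfloor\,B\ \le\ |E_N|\ \le\ C\,N\,B .\tag{3}$$

*More generally, $|E(S)|\le C|S|B$ for every $S$. For $|U|\le U_0$,*

$$\left|\ \ln\frac{|E_N|}{N}+\frac{2}{A_0U^2}-\frac{2A}{A_0^2\,U}\ \right|\le C .\tag{4}$$

In terms of the monopole, dipole and quadrupole weights $m_0=\frac12(3\sin^2\theta-1)$, $m_1=\sin2\theta$ and $m_2=\frac12\cos^2\theta$, the coefficients are

$$A_0=\tfrac14\sin^2\theta+\tfrac3{32}\cos^4\theta\ \in\ \left[\tfrac3{32},\tfrac14\right],$$

$$A=\tfrac4{15}m_0^3+\left(2\ln2-\tfrac{37}{30}\right)m_0m_1^2+\left(\tfrac{251}{15}-24\ln2\right)m_0m_2^2+\left(\tfrac{21}5-6\ln2\right)m_1^2m_2 .\tag{5}$$

The left inequality in (3) follows by separating the chain into dimers. The rest is proved in the appendices. Since $E_N$ is subadditive, $E_N/N$ has a limit, and (4) applies to that limit too.

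For $N=2$, equation (4) is the singular part of the dimer law. Our $A_0$ equals that of [4]. At $\theta=\pi/2$ the exponent is $-8/U^2+128/(15U)$, as in [4, 8]. For tilted dipoles, (5) differs somewhat from the corresponding combination $A_1-A_0B_1$ of the decimal coefficients printed in [4]. At $\theta=0$ the two values are $-0.046$ and $-0.049$, respectively.

**II. Dissociation energy.** *For every angle and strength,*

$$\Delta_N\ge c_U\,N^{-4}.\tag{6}$$

*For $|U|\le U_0$ one also has*

$$\Delta_N\ge B\left(1-C\,N^{5/2}\,|U|^{-3/2}B^{1/4}\right).\tag{7}$$

Thus $\Delta_N\ge(1-o(1))B$ as $U\to0$, for all chains up to the exponentially large length $B^{-1/11}$.

**III. Perpendicular polarization.** *For every angle and strength,*

$$|E_N(U,\theta)|\le|E_N(|U|,\pi/2)| .\tag{8}$$

*If $\theta=\pi/2$ and $U>0$, the lowest threshold is reached by removing an end molecule, so that $\Delta_N=E_{N-1}-E_N$. In that case*

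$$\Delta_{N+1}\ge\Delta_N+B_N,\qquad \sum_{l=1}^{N-1}B_l\ \le\ \Delta_N\ \le\ \min\Big\{CB,\ 2U\sum_{l=1}^{N-1}l^{-3}\Big\}.\tag{9}$$

Since $B_l/U\to2/l^3$ as $U\to\infty$, the lower bound is asymptotically exact at strong coupling, uniformly in $N$. For $N=3$ it gives $|E_3|>2|E_2|$ at every strength, which was seen numerically in [13].

## 3. Variational procedure

Consider two clusters $S,S'$ that have normalized internal ground states. These are strictly positive [16], and we call their product $\psi$. Choose $a\in S$ and $b\in S'$. As coordinates we use $\mathbf r=\mathbf r_b-\mathbf r_a$ and the internal coordinates $\xi$, measured from $\mathbf r_a$ in $S$ and from $\mathbf r_b$ in $S'$. Then $\psi$ depends only on $\xi$.

Let $W$ be the interaction between the clusters. For real $f(\mathbf r,\xi)$, integration by parts gives

$$\langle\psi f|H-E(S)-E(S')|\psi f\rangle=\int\psi^2\Big(\tfrac12\sum_j|\nabla_jf|^2+Wf^2\Big)\,d\mathbf r\,d\xi .\tag{10}$$

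Below, $F(\mathbf r)\geq0$ is smooth, has compact support, and equals 1 on the unit disc. In two dimensions $\int|\nabla F|^2$ is invariant under dilations, and a logarithmic profile makes it as small as we wish.

We first record that every set of layers has a bound ground state, along the lines of [5, 10, 11]. Assume this for smaller sets and take any division. The function $W$ is not identically zero, as one sees by moving all molecules except $a$ and $b$ far apart. Hence there is a smooth, compactly supported $\eta$ with $\int\psi^2W\eta<0$.

Put $f=F(\mathbf r/\rho)+\epsilon\eta$. Since $\int V_l=0$, the right side of (10) tends, as $\rho\to\infty$, to
$$\int|\nabla F|^2+2\epsilon\int\psi^2W\eta+O(\epsilon^2).$$
This is negative for small $\epsilon$ and suitable $F$. The HVZ theorem completes the induction.

### 3.1. Arbitrary strength

To prove (6) we need an energy gain that does not depend on $N$. For interleaved clusters, many terms of equal strength contribute to $W$, and they could cancel. We avoid this by displacing one molecule while leaving the joint distribution of all the others unchanged.

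Let $1\in S$, let $b$ be the smallest element of $S'$, and let $a=b-1$. Let $\tau$ shift $\mathbf r_a$ alone by a vector $\mathbf s$ along the $x$-axis, and put $\psi_\pm=\psi\circ\tau^{\pm1}$. The potential $v$ exerted on $a$ by the rest of $S$ obeys $|v|\le C|U|$. This gives

$$\|\nabla_a\psi\|^2\le C|U|,\qquad \sum_j\int\psi^2\,|\nabla_j\ln(\psi_\pm/\psi)|^2\,d\xi\le C|U| .\tag{11}$$

The first bound follows from
$$E(S\setminus a)\ge E(S)\ge\tfrac12\|\nabla_a\psi\|^2-C|U|+E(S\setminus a).$$
For the second, evaluate in the state $\psi$ the shifted cluster Hamiltonian, whose ground state is $\psi_\pm$. The identity behind (10) bounds the integral by $2\langle v\circ\tau^{\pm1}-v\rangle$. Both bounds are trivial if $S=\{a\}$.

Take $|\mathbf s|=c/\sqrt{1+|U|}$ with $c$ small enough that $\|\psi-\psi_+\|\le\frac12$. Then $\mu=\min(\psi^2,\psi_+^2)$ satisfies $\int\mu\,d\xi\ge\frac14$. For a smooth, compactly supported $\alpha(\mathbf r)$, define $\eta$ by $\psi^2\eta=\alpha\mu-(\alpha\mu)\circ\tau^{-1}$. Explicitly,

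$$\eta=\alpha(\mathbf r)\min(1,\psi_+^2/\psi^2)-\alpha(\mathbf r+\mathbf s)\min(1,\psi_-^2/\psi^2).$$

A change of variables gives

$$\int\psi^2\eta=0,\qquad\int\psi^2W\eta=\int\alpha\,\mu\,(W-W\circ\tau).\tag{12}$$

Only interactions involving $a$ survive in the difference:

$$W-W\circ\tau=\sum_{j\in S'}Q_{j-a}(\mathbf r+\mathbf r_j-\mathbf r_b),\qquad Q_l(\mathbf r)=V_l(\mathbf r)-V_l(\mathbf r-\mathbf s).$$

The term $j=b$ is $Q_1(\mathbf r)$, and each $l\ge2$ occurs at most once. By (2), $\hat Q_l=e^{-(l-1)q}\hat Q_1$.

Fix a smooth radial function $\kappa\ge0$, not identically zero, with support in $2\le q\le3$. Set $\hat\alpha_0=-\kappa\hat Q_1$. Then

$$\int\alpha_0Q_1\,d\mathbf r=-I,\qquad I=\frac1{(2\pi)^2}\int\kappa\,|\hat Q_1|^2\,d\mathbf q .$$

Here $I\ge c_U$, because $I$ is positive and continuous in $\theta$. Any translate of $Q_l$ contributes at most $e^{-2(l-1)}I$ in absolute value, and $\sum_{l\ge2}e^{-2(l-1)}<\frac14$. Therefore
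$$\int\alpha_0\,(W-W\circ\tau)\,d\mathbf r\le-\tfrac34I\quad\text{for every }\xi .$$

The function $\alpha_0$ decays rapidly, uniformly in $\theta$, and $|W-W\circ\tau|\le C|U|$. A smooth cutoff at a radius $C_U$ thus produces an $\alpha$ for which the same integral is at most $-I/2$. Equations (11) and (12) now give

$$\int\psi^2W\eta\le-I/8,\qquad|\eta|\le C_U,\qquad\sum_j\int\psi^2|\nabla_j\eta|^2\le C_U .$$

We use the trial function $f=[F(\mathbf r/\rho)^2+\epsilon\eta]^{1/2}$, with $\epsilon|\eta|\le\frac12$ and with $\rho$ so large that $F(\mathbf r/\rho)=1$ on the support of $\eta$. The square root makes the potential energy exactly linear in $\epsilon$. The right side of (10) is at most

$$\int|\nabla F|^2+\int\psi^2\,W\,F(\mathbf r/\rho)^2-\epsilon I/8+C_U\epsilon^2 .$$

Choose $\epsilon$ so that the last two terms sum to at most $-3\gamma$, where $\gamma>0$ depends only on $U$. Then choose $F$ with $\int|\nabla F|^2\le\gamma$.

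Since $|\hat V_l|\le2\pi|U|q$, Parseval's identity bounds each of the fewer than $N^2$ pair terms in the second integral by
$$C|U|\rho^{-1}\int q\,|\widehat{F^2}|\,d\mathbf q .$$
Their sum is at most $\gamma$ when $\rho=C_UN^2$. The right side of (10) is then at most $-\gamma$, while $\|\psi f\|^2=\rho^2\int F^2$. This proves (6).

### 3.2. Weakly bound systems

We keep the same $a$ and $b$, and take for $f(\mathbf r)$ the normalized dimer ground state. The kinetic term and the pair $(a,b)$ then contribute exactly $-B$ to (10).

To bound the other pairs, write
$$H_S(U)=U^2T+(1-U^2)\,H_S\big(U/(1-U^2)\big).$$
By (4), $B(U/(1-U^2))\le CB(U)$. Statement I and $E(S)\le0$ therefore give $\langle T\rangle\le C|S|B/U^2$ in every cluster ground state. In particular, $\|\nabla f\|_2^2\le CB/U^2$.

Any other pair across the division has separation $\pm(\mathbf r+\boldsymbol\zeta)$, where $\boldsymbol\zeta$ depends only on $\xi$. Let $P$ be the probability density of $\boldsymbol\zeta$. One member $i$ of the pair differs from both $a$ and $b$, and moving it translates $\boldsymbol\zeta$. The Schwarz inequality then gives
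$$\|\nabla\sqrt P\|_2^2\le\|\nabla_i\psi\|^2\le CNB/U^2 .$$

Appendix A shows that $V_l=\nabla^2\Phi_l$ with $|\nabla\Phi_l|\le C|U|/(r^2+l^2)$, so $\|\nabla\Phi_l\|_{4/3}\le C|U|$. We integrate by parts and use the inequalities of Hölder and Young. We then apply the planar Sobolev inequality $\|h\|_4^2\le C\|h\|_2\|\nabla h\|_2$ to $f$ and $\sqrt P$. The pair contributes at most

$$2\|\nabla\Phi_l\|_{4/3}\,\|P\|_2\,\|f\|_4\,\|\nabla f\|_2\le C|U|\,(NB/U^2)^{1/2}(B/U^2)^{3/4}.$$

Summing over fewer than $N^2$ pairs proves (7).

## 4. The perpendicular multilayer system

For $\theta=\pi/2$ and $U>0$, the transform (2) is non-positive. This allows us to use Ginibre's duplication method for ferromagnets [17]. Related inequalities for Schrödinger operators were obtained by Miyao [18]. We give the short derivation needed here.

For integrable kernels with $J_{ij}(-\mathbf q)=J_{ij}(\mathbf q)^*$, define

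$$H(J)=T-\sum_{i<j}\int J_{ij}(\mathbf q)\,e^{i\mathbf q\cdot(\mathbf r_j-\mathbf r_i)}\,d\mathbf q,\qquad\mathcal B(J)=-\inf\operatorname{spec}H(J).$$

Let $\mathcal Z(J)=\langle\Omega|e^{-\beta H(J)}|\Omega\rangle$ with $\Omega=\exp(-\frac12\sum_j\mathbf r_j^2)$. The semigroup preserves positivity, and a multiple of $\Omega$ dominates any bounded function of compact support. Hence $\mathcal B=\lim_{\beta\to\infty}\beta^{-1}\ln\mathcal Z$.

The Dyson series of $\mathcal Z$ in powers of $J$ converges absolutely. In momentum space $\Omega$ and $e^{-tT}$ are positive functions, and the plane waves act as shifts. All coefficients of the series are therefore non-negative, and

$$\mathcal B(J)\le\mathcal B(J')\quad\text{whenever }|J_{ij}|\le J'_{ij}.\tag{13}$$

Together with (2), this proves (8).

Now let $J_1,J_2$ be real and even. The product $\mathcal Z(J_1)\mathcal Z(J_2)$ describes two independent copies with coordinates $X,X'$. The rotation $X_\pm=(X\pm X')/\sqrt2$ preserves both the total kinetic energy and $\Omega(X)\Omega(X')$. With $y(X)=\mathbf q\cdot(\mathbf r_j-\mathbf r_i)$ and $y_\pm=y(X_\pm)/\sqrt2$, we have

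$$J_1\cos y(X)+J_2\cos y(X')=(J_1+J_2)\cos y_+\cos y_-+(J_2-J_1)\sin y_+\sin y_- .$$

Expand in $J_1+J_2$ and $J_2-J_1$. Each coefficient is a time integral of the product of two identical real matrix elements, one in $X_+$ and one in $X_-$. It is thus non-negative.

For non-negative even $J,K,K'$, the pairs $(J+K,J+K')$ and $(J,J+K+K')$ have the same sum. Their differences obey $|K'-K|\le K+K'$. Comparing the two series and letting $\beta\to\infty$ gives

$$\mathcal B(J+K)+\mathcal B(J+K')\le\mathcal B(J)+\mathcal B(J+K+K').\tag{14}$$

We apply this to the perpendicular chain of $N+1$ molecules, for which $J_{ij}=Uqe^{-|i-j|q}/(2\pi)$. Let $\mathcal B'$ be its binding energy with the pair $(1,N+1)$ switched off. Equation (14) with $J=0$ gives $|E_{N+1}|\ge\mathcal B'+B_N$.

Next let $J$ contain the pairs inside $\{2,\dots,N\}$, and let $K$ and $K'$ attach the two end molecules to this interior. Then (14) gives $\mathcal B'+|E_{N-1}|\ge2|E_N|$. Hence

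$$|E_{N+1}|-|E_N|\ \ge\ |E_N|-|E_{N-1}|+B_N .\tag{15}$$

Closing the empty layers within a cluster increases every kernel, so (13) gives $E(S)\ge E_{|S|}$. By (15), $|E_k|$ is convex in $k$, and $E_1=0$. Thus $E_k+E_{N-k}\ge E_{N-1}$ for $1\le k<N$, which proves $\Delta_N=E_{N-1}-E_N$.

The first two inequalities in (9) now follow from (15). The increasing sequence $\Delta_N$ converges to $\lim|E_N|/N$, which is at most $CB$ by (3). The remaining upper bound follows from $V_l\ge-2U/l^3$. This completes statement III.

## 5. Summary and outlook

The bilayer dimer fixes the energy scale of every dipolar chain. Adding layers changes the binding energy per molecule by at most a bounded factor, whatever the angle and strength. The dissociation energy cannot close faster than a power of the length. For perpendicular dipoles with $U>0$ it increases with the length and stays between $B$ and $CB$.

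We have not optimized or evaluated the constants, and we do not claim that the exponent in (6) is sharp. It remains open whether tilted chains have a gap independent of $N$. Several molecules per layer would introduce the intralayer force, which has not been treated here.

## Appendix A. General derivation

We prove statement I, first for small $|U|$. The method is to complete the square in the kinetic energy with a vector field, as is done for many-particle Hardy inequalities [19]. All pairs use the same kinetic energy, and an additional field cancels the resulting three-body terms.

### A.1. Two molecules

Put $R=\sqrt{1+r^2}$ and $t=r/(R+1)$, and let $\varphi$ be the polar angle. Direct differentiation gives

$$\nabla^2\,\frac{t^n\cos n\varphi}{R}=-\frac{(n^2-1)R^2+3nR+3}{R^5}\,t^n\cos n\varphi .$$

It follows that $V_1=\nabla^2\Phi$, where

$$\Phi=\frac UR\sum_{n=0}^2m_nt^n\cos n\varphi,\qquad|\Phi|\le\frac{C|U|}R,\qquad|\nabla\Phi|\le\frac{C|U|}{R^2}.\tag{A1}$$

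Likewise $V_l=\nabla^2\Phi_l$ with $\Phi_l(\mathbf r)=\Phi(\mathbf r/l)/l$. Define

$$\sigma=e^{2\Phi}|\nabla\Phi|^2,\qquad g=\frac1{2\pi}\int\sigma\,d\mathbf r,\qquad B_*=e^{-2/g}.$$

Appendix B gives $g=A_0U^2+AU^3+O(U^4)$. Hence $\sigma\le Cg/R^4$ and, uniformly in $\theta$,

$$\ln B_*=-\frac2{A_0U^2}+\frac{2A}{A_0^2U}+O(1).\tag{A2}$$

*A trial function.* The expectation of $-\nabla^2+V_1$ in the unnormalized state $e^\Phi h$ is $\int(e^{2\Phi}|\nabla h|^2-\sigma h^2)$. Take $h=\max(L-\ln R,0)$. Since $h^2\ge L^2-2L\ln R$, the expectation is at most
$$2\pi L+C-2\pi g\,(L^2-CL).$$
This is below $-1$ if $L-1/g$ is a sufficiently large constant. The squared norm is at most $Ce^{2L}$, so

$$B\ge cB_* .\tag{A3}$$

*A vector field.* For $|U|\le\epsilon\le1$ we construct a locally Lipschitz field $\mathbf u$ with

$$\nabla\cdot\mathbf u+\mathbf u^2\le V_1+Ce^{2/\epsilon}B_*,\qquad|\mathbf u|\le C\epsilon/R .\tag{A4}$$

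Let $\boldsymbol\nu=\mathbf r/[R(R+1)]$. It satisfies
$$\nabla\cdot\boldsymbol\nu=R^{-3},\qquad\boldsymbol\nu\cdot\nabla R=(R-1)/R^2,\qquad\boldsymbol\nu^2\le(R-1)/R^3 .$$

The source $2gR^{-4}-\sigma$ has integral zero and is bounded by $Cg/R^4$. Its convolution with $\mathbf r/(2\pi r^2)$ is therefore bounded by $Cg/R^2$. Adding $g(\boldsymbol\nu-\mathbf r/R^2)$ to this convolution gives a field $\mathbf w_0$ with
$$\nabla\cdot\mathbf w_0=gR^{-3}-\sigma,\qquad|\mathbf w_0|\le Cg/R^2 .$$

With a constant $\Lambda$ to be fixed, put

$$k(R)=\frac1{\max(1/g-\Lambda-\ln R,\ 1/\epsilon)},\qquad\mathbf w=\mathbf w_0-k\boldsymbol\nu,\qquad\mathbf u=\nabla\Phi+e^{-2\Phi}\mathbf w .$$

For small $|U|$ we have $g+\Lambda g^2\le k\le\epsilon$, which gives the second bound in (A4). For the first,

$$\begin{aligned}e^{2\Phi}(\nabla\cdot\mathbf u+\mathbf u^2-V_1)&=\sigma+\nabla\cdot\mathbf w+e^{-2\Phi}\mathbf w^2\\&\le\frac{g-k+C_0(|U|k^2+gk)}{R^3}+(k^2-Rk')\frac{R-1}{R^3},\end{aligned}$$

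where $C_0$ does not depend on $\Lambda$. Choose $\Lambda=6C_0$. If $k\le2g$, the first numerator is non-positive because $k-g\ge\Lambda g^2$. If $k>2g$, it is non-positive for small $|U|$ because $k-g>k/2$.

The last term vanishes for $R<R_*=\exp(1/g-\Lambda-1/\epsilon)$. Beyond that radius it is at most $R_*^{-2}=e^{2\Lambda+2/\epsilon}B_*$. This proves (A4).

### A.2. Pairs in nearby layers

Call a pair *near* if its layer separation satisfies $l\le U^{-2}$, and *far* otherwise. For $l=1$, let $\mathbf u_1$ be the field (A4) with a small fixed $\epsilon$. For near $l\ge2$, let $\mathbf u_l(\mathbf r)=\mathbf u(\mathbf r/l)/l$, where $\mathbf u$ is built with strength $U/l$ and $\epsilon=|U|/l$.

By (A2), $e^{2l/|U|}B_*(U/l)\le B_*(U)$ for all $l\ge2$ when $|U|$ is small. Thus every near pair obeys

$$\nabla\cdot\mathbf u_l+\mathbf u_l^2\le V_l+CB_*/l^2,\qquad|\mathbf u_l|\le\lambda_l/r,\tag{A5}$$

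with $\lambda_1=C\epsilon$ and $\lambda_l=C|U|/l$ for $l\geq2$. Put $\lambda_{ij}=\lambda_{|i-j|}$ for near pairs and $\lambda_{ij}=0$ otherwise. We fix $\epsilon$, and then $U_0$, so that

$$\sum_j\lambda_{ij}\le C\big(\epsilon+|U|\ln(1/|U|)\big)\le\delta:=\tfrac1{40}.$$

For a near pair $i<j$, let $\mathbf u_{ji}=-\mathbf u_{ij}=\mathbf u_{j-i}(\mathbf r_j-\mathbf r_i)$. For far pairs set these fields to zero. Write $r_{ij}=|\mathbf r_i-\mathbf r_j|$ and $\boldsymbol\omega_{ij}=(\mathbf r_i-\mathbf r_j)/r_{ij}$. With $i,j,k$ distinct elements of $S$, define

$$\mathbf Y_i=-8\sum_{j,k}\frac{\lambda_{ij}\lambda_{jk}\,\boldsymbol\omega_{ij}}{r_{ij}+r_{jk}},\qquad b_i=\sum_j\frac{\lambda_{ij}}{r_{ij}},\qquad G=\sum_{i,j,k}\frac{\lambda_{ij}\lambda_{jk}}{r_{ij}r_{jk}} .$$

The total field on molecule $i$ is $\mathbf Z_i=\sum_j\mathbf u_{ij}+\mathbf Y_i$. It obeys $|\mathbf Z_i|\le2b_i$.

It suffices to consider real, normalized, smooth $\Psi$ of compact support that vanish near the planes $r_{ij}=0$. These planes have codimension two, so such functions are dense in the form domain. With $\boldsymbol\Pi_i=\nabla_i-\mathbf Z_i$,

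$$\|\nabla_i\Psi\|^2=\|\boldsymbol\Pi_i\Psi\|^2-\langle\nabla_i\cdot\mathbf Z_i+\mathbf Z_i^2\rangle .$$

In $\sum_i(\nabla_i\cdot\mathbf Z_i+\mathbf Z_i^2)$, each near pair contributes $2(\nabla\cdot\mathbf u_l+\mathbf u_l^2)$. The remaining terms are of four kinds.

1. The products $\mathbf u_{ij}\cdot\mathbf u_{ik}$ with $j\ne k$ sum to at most $G$.

2. We have
$$\nabla_i\cdot\frac{\boldsymbol\omega_{ij}}{r_{ij}+r_{jk}}=\frac{r_{jk}}{r_{ij}(r_{ij}+r_{jk})^2}.$$
Its average under $i\leftrightarrow k$ is at least $1/(4r_{ij}r_{jk})$. Hence $\sum_i\nabla_i\cdot\mathbf Y_i\le-2G$.

3. The Schwarz inequality gives $\sum_i\mathbf Y_i^2\le16\delta^2G$.

4. The mixed terms are at most
$$2\sum_i|\mathbf Y_i|b_i\le16\sum_{i,j,k}\sum_{m\neq i}\frac{\lambda_{ij}\lambda_{jk}\lambda_{im}}{(r_{ij}+r_{jk})\,r_{im}}\le32\delta G .$$
For $m=j$ we dropped $r_{ij}$ from the bracket and used $\lambda_{im}\le\delta$. For $m\ne j$ we dropped $r_{jk}$ and summed over $k$.

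These add up to at most $(-1+32\delta+16\delta^2)G\le0$. With (A5), we obtain

$$\langle T+V_{\rm near}\rangle\ge\tfrac12\sum_i\|\boldsymbol\Pi_i\Psi\|^2-C|S|B_* .\tag{A6}$$

### A.3. Pairs in distant layers

The weights $|U|/l$ are not summable, so the far pairs need a different treatment. Put

$$a_j=C|U|\sum_{i:\ |i-j|>U^{-2}}\frac1{r_{ij}^2+(i-j)^2}.$$

Using $V_l=\nabla^2\Phi_l$ and integrating by parts, we find

$$|\langle V_{\rm far}\rangle|\le\sum_j\int a_j|\Psi||\nabla_j\Psi|\le\sum_j\Big(\|a_j\Psi\|\,\|\boldsymbol\Pi_j\Psi\|+2\langle a_jb_j\rangle\Big).$$

If $(j,k)$ is a near pair, $a_j$ does not depend on $\mathbf r_k$. Since $\nabla_k\cdot\boldsymbol\omega_{km}=1/r_{km}$, another integration by parts gives, for every $m\ne k$,

$$\langle a_j/r_{km}\rangle\le2\|a_j\Psi\|\,\|\boldsymbol\Pi_k\Psi\|+4\langle a_jb_k\rangle .$$

Now $\langle a_jb_k\rangle\le\delta\max_m\langle a_j/r_{km}\rangle$, so this maximum is at most $3\|a_j\Psi\|\|\boldsymbol\Pi_k\Psi\|$. Take $m=j$, multiply by $\lambda_{jk}$ and sum. The matrix $(\lambda_{jk})$ has norm at most $\delta$, and hence

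$$|\langle V_{\rm far}\rangle|\le(1+6\delta)\Big(\sum_j\langle a_j^2\rangle\Big)^{1/2}\Big(\sum_j\|\boldsymbol\Pi_j\Psi\|^2\Big)^{1/2}\le\sum_j\langle a_j^2\rangle+\tfrac12\sum_j\|\boldsymbol\Pi_j\Psi\|^2 .$$

With (A6), this gives $H_S\ge-C|S|B_*-\sum_ja_j^2$. It remains to prove

$$\sum_ja_j^2\le CU^2\,(T+|S|B_*).\tag{A7}$$

Write $p=|{-i\nabla}|$, and expand the squares $a_j^2$.

*Diagonal terms.* Split a one-particle function $h$ at $p=1$. The Schwarz inequality in momentum space bounds the low part by
$$\|h_<\|_\infty^2\le C\ln(1/B_*)\,\langle h|p^2+B_*|h\rangle .$$
The high part obeys $\|h_>\|^2\le\langle h|p^2|h\rangle$. Since $\int(r^2+l^2)^{-2}d\mathbf r=\pi/l^2$ and $\ln(1/B_*)\le C/U^2$,

$$(r^2+l^2)^{-2}\le C\,l^{-2}U^{-2}(p^2+B_*).$$

The sum of $l^{-2}$ over far separations is at most $CU^2$. The diagonal terms therefore satisfy (A7).

*Off-diagonal terms.* We use the planar fractional Hardy inequality $r^{-3/2}\le Cp^{3/2}$ [20]. The function $(r^2+l^2)^{-1}$ is bounded both by $l^{-1/2}r^{-3/2}$ and by $l^{-2}$. Splitting at $p=1/l$ gives

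$$(r^2+l^2)^{-1}\le CK_l(p),\qquad K_l(p)=l^{-2}\min\{1,(lp)^{3/2}\}.$$

At fixed $\mathbf r_j$, these inequalities for two different molecules act on different tensor factors and can be multiplied. The off-diagonal terms are thus at most

$$CU^2\sum_j\Big(\sum_{i\ne j}K_{|i-j|}(p_i)\Big)^2 .$$

This operator is a function of the momenta only, so we may treat the $p_i$ as numbers. The sequence $K_l(p)$ decreases in $l$, and $\sum_lK_l(p)\le Cp$. For any non-negative sequence $h$ on $\mathbb Z$, it follows that
$$\sum_{j\ne i}K_{|i-j|}(p_i)\,h_j\le Cp_ih_i^*,$$
where $h_i^*$ is the largest average of $h$ over intervals centred at $i$. The Hardy–Littlewood maximal inequality states that $\|h^*\|_{\ell^2}\le C\|h\|_{\ell^2}$ [21]. By duality, the sum of squares above is at most $C\sum_ip_i^2$. This proves (A7).

### A.4. Conclusion

We have shown that $H_S(U)+C_1U^2T\ge-C|S|B_*(U)$ for an absolute constant $C_1$. The left side equals $(1+C_1U^2)H_S(U')$ with $U'=U/(1+C_1U^2)$. By (A2), $B_*(U)\le CB_*(U')$. Every sufficiently small strength occurs as some $U'$, so

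$$|E(S)|\le C|S|B_*\le C|S|B\qquad(|U|\le U_0),$$

where the last step uses (A3). Together with $|E_N|\ge\lfloor N/2\rfloor B$, (A2) and (A3), this proves (4).

For $|U|>U_0$, note that $B$ is convex in $U$ and vanishes at $U=0$. Therefore $B(U)\ge|U|\,B(\pm U_0)/U_0\ge c|U|$, where the sign is that of $U$. The bound $|V_l|\le2|U|/l^3$ now gives $|E(S)|\le3|U||S|\le C|S|B$. This completes statement I.

## Appendix B. Integrals

Expanding the exponential in $\sigma$ and integrating by parts gives

$$2\pi g=\int|\nabla\Phi|^2-\int\Phi^2V_1+O(U^4).$$

By (2), the first integral equals
$$U^2\int e^{-2q}(\sin^2\theta+\cos^2\theta\cos^2\chi)^2\,d\mathbf q=2\pi A_0U^2 .$$

For the second, insert (A1) and average over $\varphi$. Using $rt=R-1$ and $t^2=(R-1)/(R+1)$, we obtain

$$\begin{aligned}A=\int_1^\infty\frac{dR}{R^6}\Big[&-m_0(R^2-3)\big(m_0^2+\tfrac12m_1^2t^2+\tfrac12m_2^2t^4\big)\\&+3m_1^2(R-1)\big(m_0+\tfrac12m_2t^2\big)+3m_2(R-1)^2\big(m_0m_2+\tfrac14m_1^2\big)\Big].\end{aligned}$$

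The required integrals follow by partial fractions.

| $h(R)$ | $\int_1^\infty h\,R^{-6}\,dR$ |
|---|---|
| $R^2-3$ | $-4/15$ |
| $(R^2-3)t^2$ | $83/30-4\ln2$ |
| $(R^2-3)t^4$ | $48\ln2-499/15$ |
| $R-1$ | $1/20$ |
| $(R-1)t^2$ | $167/60-4\ln2$ |
| $(R-1)^2$ | $1/30$ |

Collecting terms gives (5).
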